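\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\be}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{LAURENT POLYNOMIALS IN ONE VARIABLE WITH EQUAL PERIODS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
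We determine when all powers of two complex Laurent polynomials in one variable have the same constant terms. We construct an infinite series of nontrivial examples, in which arbitrarily many inequivalent Laurent polynomials share one period. Then, using the irreducibility of the Picard-Fuchs equation, we show that up to monomial substitutions and composition with a common polynomial there are only finitely many further algebraic families. In particular an indecomposable Laurent polynomial of large degree is determined by its period.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
For a Laurent polynomial $f$, denote by $\CT(f)$ its constant term. The \emph{period} of $f$ is the series
\[
\pi_f(t)=\sum_{k\geq 0}\CT(f^k)\,t^{-k-1}.
\]
In mirror symmetry it is the invariant by which the Landau-Ginzburg model $f$ is matched with a Fano manifold. When the coefficients of $f$ are the step probabilities of a random walk, it records the return probabilities. In both subjects one asks to what extent $\pi_f$ determines $f$.

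Belmans, Galkin and Mukhopadhyay \cite{BGM26} discuss this question in general, and construct random walks in high dimensions with equal periods and different Newton polytopes. Their examples are related by birational changes of coordinates. In one variable the only birational maps preserving $\pm\mathrm{d}z/z$ are $z\mapsto cz^{\pm1}$, and the known results are uniqueness theorems for probability distributions. Zhou \cite{Zho15} proved one for a class of walks on $\ZZ$. Larsen \cite{Lar24}, whose work is the closest to ours, showed that in several senses most unbiased walks on $\ZZ$ are determined by their return probabilities. He used Laplace's method, Galois theory, and the classification of finite simple groups.

In this paper we treat all complex Laurent polynomials in one variable, with no assumption of positivity, genericity or indecomposability. We call $f$ \emph{proper} of \emph{type} $(m,n)$ if it has poles of orders $m\geq 1$ at $0$ and $n\geq1$ at $\infty$. Its degree is then $m+n$. If $f$ is not proper, $\pi_f=(t-\CT(f))^{-1}$, whereas the period of a proper $f$ is never rational (Proposition \ref{prop-irreducible}). Since $f(z^k)$ and $f(z)$ have the same period, it suffices to consider \emph{reduced} $f$, by which we mean that $f$ is proper and its exponents generate $\ZZ$. We call $f$ and $g$ \emph{equivalent}, and write $f\sim g$, if $g(z)=f(cz^{\pm1})$ for some $c\in\CC^{\times}$.

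Uniqueness fails in this generality. Let $a,b$ be coprime positive integers, $r=a+b$, and $\beta\in\CC^{\times}$. Let $\xi_1,\xi_2$ be the roots of
\begin{equation}\label{eq-quadratic}
\xi^2+(1-\beta z^a+z^r)\,\xi+z^r=0,
\end{equation}
and for $k\geq 1$ put
\begin{equation}\label{eq-h}
h_{k,\beta}(z)=F(\xi_1)^k+F(\xi_2)^k,\qquad \mbox{where}\quad F(\xi)=\frac{(1+\xi)^r}{\xi^a}.
\end{equation}
This is a reduced Laurent polynomial of degree $r^2k$. For fixed $a,b,k$, its equivalence class determines $\beta^r$, but its period depends only on $\beta^{rk}$. Our main theorem says that this is essentially the only infinite series.

\begin{theorem}[= Theorem \ref{thm-main}]\label{thm-intro}
There is an absolute constant $C$ with the following property. Two reduced Laurent polynomials $f,g$ have the same period if and only if $f\sim P\circ f_1$ and $g\sim P\circ g_1$, where $P$ is a polynomial, $f_1,g_1$ are reduced, and one of the following holds:
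\begin{enumerate}
\item[(i)] $f_1=g_1$;
\item[(ii)] $f_1=h_{k,\beta}$ and $g_1=h_{k,\beta'}$, with the same $a,b,k$, and $\beta^{rk}=\beta'^{\,rk}$;
\item[(iii)] $f_1$ and $g_1$ have degree at most $C$ and the same period.
\end{enumerate}
\end{theorem}

The pairs in (iii) form finitely many algebraic families. This case cannot be omitted: for every $c\in\CC$ the Laurent polynomials
\begin{equation}\label{eq-sporadic}
(z-z^{-1})^2(z+z^{-1}-c)\qquad\mbox{and}\qquad z^{-1}(z^2+cz+1)^2
\end{equation}
have the same period, although their degrees are $6$ and $4$. In the other direction, the period determines $f$ if $f$ is indecomposable of large degree, or if $m,n\geq 2$ are coprime (Corollary \ref{cor-unique}).

For the proof we study the space $V$ spanned by the branches of $\pi_f$. It is an irreducible representation of the monodromy group, and it contains the logarithmic derivatives of the roots of $f(z)=t$. So two Laurent polynomials with the same period give two orbits in one representation, and we have to compare these orbits. Our main tool is the identity
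\[
(2\mathsf{g}-2+\kappa)\dim V_x+\delta=1
\]
of Lemma \ref{lem-euler}, valid for every system of imprimitivity $V=\bigoplus V_x$. Here $\mathsf g$ and $\kappa$ are the genus and the number of points at infinity of the associated curve, and $\delta\geq0$ measures the remaining ramification of $V_x$. When $\kappa=2$ the representation $V_x$ is hypergeometric, and this leads to the series (\ref{eq-h}).

Representations of the monodromy group were applied to moment problems in \cite{PM09}, \cite{PPZ09} and \cite{ABC11}. The comparison of two coverings inside a common Galois closure goes back to Fried \cite{Fri73}. The form of Theorem \ref{thm-intro} is modelled on results about $f(x)-g(y)$ for ordinary polynomials \cite{BT00}, \cite{BKN26}, which we do not use. The two deep inputs are M\"uller's classification of monodromy groups (Theorem \ref{thm-mueller}), which rests on the classification of finite simple groups, and Goldschmidt's theorem on cubic graphs (Theorem \ref{thm-goldschmidt}).

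We do not list the families in (iii). The constant $C$ is effective, but the value given by the proof is far too large for an enumeration.

In Section \ref{sec-PF} we introduce the space $V$ and prove its irreducibility. In Section \ref{sec-examples} we compute the examples above. Section \ref{sec-preparations} contains the general facts on $V$ that we need, and in Section \ref{sec-split} we recognize the series (\ref{eq-h}) from its monodromy. Sections \ref{sec-large} and \ref{sec-small} deal with Laurent polynomials with and without a large indecomposable right factor. We conclude in Section \ref{sec-main}.

\section{The Picard-Fuchs equation of the period}\label{sec-PF}
\subsection{Irreducibility}
Let $\KK$ be the algebraic closure of $\CC(t)$ in the field of Puiseux series in $t^{-1}$. Let $\sigma$ be its automorphism $t^{1/k}\mapsto e^{2\pi i/k}t^{1/k}$, and let $\rho(v)$ be the coefficient of $t^{-1}$ in $v\in \KK$. Then $\rho\circ\sigma=\rho$. For $u\in\KK^{\times}$ we write $\dot u=u^{-1}\mathrm{d}u/\mathrm{d}t$.

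Let $f$ be proper of type $(m,n)$. The equation $f(z)=t$ has $n$ large roots, of size $t^{1/n}$, and $m$ small roots, of size $t^{-1/m}$. These are the two orbits of $\sigma$ on the roots, and
\begin{equation}\label{eq-twovalues}
\rho(\dot z)=\frac1n\ \mbox{ for large $z$},\qquad \rho(\dot z)=-\frac1m\ \mbox{ for small $z$}.
\end{equation}
Let $G_f$ be the Galois group of this equation over $\CC(t)$. We set
\[
\Omega_f=\{\dot z: f(z)=t\},\qquad V_f=\langle\Omega_f\rangle\subset\KK,
\]
where $\langle\,\cdot\,\rangle$ denotes the $\CC$-linear span. The product of the roots is constant, so the sum of all $\dot z$ is zero. As in \cite{DvdK98}, the residue theorem gives
\begin{equation}\label{eq-residue}
\pi_f=\frac{1}{2\pi i}\oint_{|z|=1}\frac{\mathrm{d}z}{z(t-f(z))}=-\sum_{z\ \mathrm{small}}\dot z\in V_f.
\end{equation}

\begin{lemma}\label{lem-functionals}
The functionals $\rho\circ\gamma$, $\gamma\in G_f$, span the dual of $V_f$.
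\end{lemma}
\begin{proof}
Write $v\in V_f$ as $\sum c_j\dot u_j$, where the $u_j$ are Laurent monomials in the roots and the $c_j\in \CC$ are linearly independent over $\mathbb{Q}$. The $u_j$ have zeros and poles only above $t=\infty$. If $\rho(\gamma v)=0$ for all $\gamma$, then $\sum c_j\operatorname{ord}_p(u_j)=0$ at every place $p$ above $\infty$. So all $u_j$ are constant, and $v=0$.
\end{proof}

\begin{proposition}\label{prop-irreducible}
$V_f$ is a nontrivial irreducible representation of $G_f$, and $V_f^{\sigma}=\CC\pi_f$. It is the only nontrivial constituent of the permutation representation on the roots that has a nonzero $\sigma$-fixed vector. For proper $f$ and $g$,
\[
\pi_f=\pi_g\iff V_f=V_g\iff V_f\cap V_g\neq0.
\]
\end{proposition}
\begin{proof}
The permutation representation modulo constants has no $G_f$-invariants, and its $\sigma$-fixed space is a line. The space $V_f$ is a quotient of it. By Lemma \ref{lem-functionals} the $\sigma$-invariant functional $\rho$ is nonzero on every irreducible summand of $V_f$, so every summand has a nonzero $\sigma$-fixed vector. Hence there is only one summand. The last assertion follows because $\pi_f$ is the unique vector of $V_f^\sigma$ with $\rho=1$.
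\end{proof}

\begin{remark}
Thus $V_f$ is the span of the conjugates of $\pi_f$, that is, the solution space of the minimal differential operator annihilating $\pi_f$. The proposition says that this Picard-Fuchs operator is irreducible.
\end{remark}

\begin{lemma}\label{lem-reduced}
Let $f$ and $g$ be reduced.
\begin{enumerate}
\item[(i)] The map $z\mapsto\dot z$ is injective on the roots of $f(z)=t$. In particular $G_f$ acts faithfully on $V_f$. Moreover $\deg f\leq 2^{\dim V_f}$.
\item[(ii)] If an element of $\Omega_g$ is a scalar multiple of an element of $\Omega_f$, then $f\sim g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\dot z_1=\dot z_2$ then $z_2=cz_1$ with $c\in\CC$. So $f(cz)=f(z)$ identically, and $c=1$. The bound follows from Lemma \ref{lem-functionals} and (\ref{eq-twovalues}).

(ii) Let $f(z)=t=g(w)$ and $\dot w=\lambda\dot z$. By (i), $z$ and $w$ have the same stabilizer in the Galois group of $\KK$, so $\CC(z)=\CC(w)$. The M\"obius transformation relating $z$ and $w$ matches the poles of $t$, hence $w=cz^{\pm1}$.
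\end{proof}

In particular, reduced $f$ and $g$ with the same period have the same group $G_f=G_g\subset\mathrm{GL}(V_f)$.

\subsection{Right factors}
Let $f$ be reduced and $G=G_f$. By a \emph{block} of $\Omega_f$ we always mean a block of imprimitivity with at least two elements; $\Omega_f$ itself is allowed. For a block $\Delta$ we denote by $G_\Delta$ its stabilizer, and by $K_\Delta$ the kernel of the action of $G$ on the set of translates of $\Delta$.

\begin{lemma}\label{lem-rightfactor}
Let $\Delta$ be a block with $d$ translates. Then $f=P\circ f_\Delta$, with $P$ a polynomial of degree $d$ and $f_\Delta$ reduced. The fixed field of $G_\Delta$ is $\CC(s)$ with $P(s)=t$, and $\Delta$ corresponds to the roots of $f_\Delta(z)=s$. In particular $\sigma$ permutes the translates of $\Delta$ transitively.
\end{lemma}
\begin{proof}
By L\"uroth's theorem the block gives a factorization $f=P\circ f_\Delta$ into rational functions, with $\deg f_\Delta=|\Delta|\geq2$. If $f_\Delta(0)\neq f_\Delta(\infty)$, then $f_\Delta$ is totally ramified at $0$ and $\infty$, and $f$ is a function of $z^{|\Delta|}$, which is excluded. So we may assume $f_\Delta(0)=f_\Delta(\infty)=\infty$. Then $P$ is a polynomial and $f_\Delta$ is a reduced Laurent polynomial.
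\end{proof}

Taking $s$ in place of $t$ replaces $\sigma$ by $\sigma^d$, and multiplication by $P'(s)$ identifies $\langle\Delta\rangle$ with $V_{f_\Delta}$. So every statement about $(G,\Omega_f,V_f,\sigma)$ applies to $(G_\Delta,\Delta,\langle\Delta\rangle,\sigma^d)$. For instance, $\sigma^d$ has two orbits on $\Delta$, and they are the level sets of $\rho$. We call $f_\Delta$ a \emph{right factor} of $f$. It is indecomposable, as a rational function under composition, exactly when $\Delta$ is a minimal block.

A \emph{decomposition} of $V_f$ is a direct sum $V_f=\bigoplus_{x\in X}V_x$ of nonzero subspaces permuted by $G$. By irreducibility, $G$ is transitive on $X$, and $V_x$ is irreducible under the stabilizer $G_x$.

\begin{corollary}\label{cor-common}
Let $f,g$ be reduced with $\pi_f=\pi_g$. Suppose that $\Omega_f\cup\Omega_g\subset\bigcup_{x\in X}V_x$ for some decomposition. Then $f=P\circ f_1$ and $g=P\circ g_1$, where $P$ is a polynomial of degree $|X|$, and $f_1,g_1$ are reduced with $\pi_{f_1}=\pi_{g_1}$.
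\end{corollary}
\begin{proof}
Each of $\Omega_f\cap V_x$ and $\Omega_g\cap V_x$ spans $V_x$ and has sum zero. So both are blocks with stabilizer $G_x$, and in Lemma \ref{lem-rightfactor} we can use the same $s$ and $P$ for both. Then $V_{f_1}=P'(s)V_x=V_{g_1}$.
\end{proof}

\section{Examples of equal periods}\label{sec-examples}
Fix coprime $a,b\geq1$. The equation (\ref{eq-quadratic}) is equivalent to
\begin{equation}\label{eq-symmetric}
\xi_1\xi_2=z^r,\qquad (1+\xi_1)(1+\xi_2)=\beta z^a.
\end{equation}
Hence $F(\xi_1)F(\xi_2)=\beta^r$. The function $h_{k,\beta}$ is a polynomial in $\xi_1+\xi_2$ and $(\xi_1\xi_2)^{\pm1}$, so it is a Laurent polynomial in $z$. It is also a polynomial of degree $k$ in $h_{1,\beta}$.

\begin{proposition}\label{prop-series}
\begin{enumerate}
\item[(i)] $h_{k,\beta}$ is reduced of type $(rak,rbk)$, and $h_{k,\beta}\sim h_{k,\beta'}$ if and only if $\beta^r=\beta'^{\,r}$.
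\item[(ii)] $\CT(h_{k,\beta})=\binom{rk}{ak}$, and the period of $h_{k,\beta}$ depends on $\beta$ only through $\beta^{rk}$.
\end{enumerate}
In particular there are $k$ pairwise inequivalent reduced Laurent polynomials of degree $r^2k$ with the same period.
\end{proposition}
\begin{proof}
(i) As $z\to\infty$ or $z\to 0$, one root, say $\xi_2$, tends to $-1$. By (\ref{eq-symmetric}), $\xi_1=-z^r(1-\beta z^{-b}+\cdots)$ at $\infty$, and $\xi_1=-z^r(1+\beta z^{a}+\cdots)$ at $0$. So the expansions of $h_{k,\beta}$ at these points begin with
\[
(-1)^{bk}z^{rbk}(1-bk\beta z^{-b}+\cdots),\qquad (-1)^{ak}z^{-rak}(1-ak\beta z^{a}+\cdots).
\]
This gives the type, and reducedness since $\gcd(a,b)=1$. If $h_{k,\beta'}(z)=h_{k,\beta}(cz)$, then $\beta'=\beta c^{-b}=\beta c^a$, so $c^r=1$ and $\beta'^{\,r}=\beta^r$. An equivalence $z\mapsto c/z$ requires $a=b=1$, and then $h_{k,\beta}(z^{-1})=h_{k,\beta}(z)$, so it gives nothing new. Conversely, if $\beta'^{\,r}=\beta^r$, then $\beta'=\beta c^a$ for some $c$ with $c^r=1$, and $h_{k,\beta'}(z)=h_{k,\beta}(cz)$.

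(ii) We integrate over a large circle in the $z$-plane. The term $F(\xi_2)^k$ vanishes at $\infty$ and does not contribute. From (\ref{eq-symmetric}) we get
\[
\CT(h_{k,\beta})=\frac{1}{2\pi i\,r}\oint F(\xi_1)^k\frac{\mathrm{d}\xi_1}{\xi_1}
+\frac{\beta^{rk}}{2\pi i\,r}\oint F(\xi_2)^{-k}\frac{\mathrm{d}\xi_2}{\xi_2}.
\]
Since $\xi_1$ winds $r$ times around $0$, the first term is $\CT(F^k)=\binom{rk}{ak}$. The form $\xi^{ak-1}(1+\xi)^{-rk}\mathrm{d}\xi$ has only one pole on $\mathbb{P}^1$, so it is exact, and the second term is zero. Finally, by the binomial theorem every power of $h_{k,\beta}$ is a linear combination of $1,h_{k,\beta},h_{2k,\beta},\dots$ whose coefficients are polynomials in $\beta^{rk}$.
\end{proof}

\begin{definition}
We call $(f,g)$ a \emph{binomial pair} if $f\sim P\circ h_{k,\beta}$ and $g\sim P\circ h_{k,\beta'}$, with the same polynomial $P$ and the same $a,b,k$, and $\beta^{rk}=\beta'^{\,rk}$.
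\end{definition}

\begin{example}
Let $a=b=1$ and $u=z+z^{-1}$. Then $h_{1,\beta}=4+\beta u-u^2$ and
\[
h_{2,\beta}=(4+\beta u-u^2)^2-2\beta^2.
\]
Replacing $\beta$ by $i\beta$ changes the equivalence class of $h_{2,\beta}$, but not the constant terms $1,\,6,\,70+2\beta^4,\dots$ of its powers.
\end{example}

\begin{example}\label{ex-sporadic}
Let $f$ and $g$ be the first and the second Laurent polynomial in (\ref{eq-sporadic}). Suppose $f(z)=t$, and choose $p\in\KK$ with $p^2=z+z^{-1}-c$. Then
\[
(U^2-pU+z)(U^2+pU+z^{-1})=U^4+cU^2+1+p(z-z^{-1})U.
\]
So the squares $w_1,w_2$ of the roots of the first factor satisfy $g(w_j)=t$ and $w_1w_2=z^2$. Thus $2\dot z=\dot w_1+\dot w_2\in V_f\cap V_g$, and $\pi_f=\pi_g$ by Proposition \ref{prop-irreducible}. The degrees differ, so $f$ and $g$ are neither equivalent nor a binomial pair.
\end{example}

\section{Preparations on the monodromy representation}\label{sec-preparations}
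From now on $f$ is reduced, and we write $G,\Omega,V$ for $G_f,\Omega_f,V_f$.

\subsection{Systems of imprimitivity}
Let $\tilde C$ be the Galois closure of the covering $f$. A transitive $G$-set $X$ defines a covering $C_X=\tilde C/G_x$ of the $t$-line. We call its points above $t=\infty$ the \emph{poles} of $C_X$. They correspond to the $\sigma$-orbits on $X$.

For a representation $W$ of a subgroup $H\subset G$, put $\eta(W)=\dim\operatorname{Hom}_H(W,H^1(\tilde C,\CC))$. This number is additive and unchanged by induction, and $\eta(\CC^X)$ is twice the genus of $C_X$. Since $C_\Omega$ is the $z$-line, $\eta$ vanishes on every constituent of $\CC^\Omega$. In particular $\eta(V)=0$. If $\tilde C/H$ has genus $\mathsf g$, and $I_p$ is an inertia group at $p\in\tilde C/H$, the Chevalley-Weil formula reads
\begin{equation}\label{eq-CW}
\eta(W)=(2\mathsf g-2)\dim W+2\dim W^H+\sum_p\codim W^{I_p}.
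\end{equation}

\begin{lemma}\label{lem-euler}
Let $V=\bigoplus_{x\in X}V_x$ be a decomposition. Let $\mathsf g$ be the genus of $C_X$, let $\kappa$ be its number of poles, and let $\delta$ be the sum of $\codim V_x^{I_p}$ over all other points $p\in C_X$. Then
\begin{equation}\label{eq-euler}
(2\mathsf g-2+\kappa)\dim V_x+\delta=1.
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] $\kappa\leq3$, and $\mathsf g=0$ if $\kappa\geq2$;
\item[(ii)] if $\kappa=2$, then $\delta=1$;
\item[(iii)] if $\dim V_x\geq2$ and $\kappa\neq2$, then $\mathsf g=0$, $\kappa=1$ and $\delta=\dim V_x+1$.
\end{enumerate}
Moreover the $x$ with $\rho|_{V_x}\neq0$ form a single $\sigma$-orbit.
\end{lemma}
\begin{proof}
We have $\eta(V_x)=\eta(V)=0$ and $V_x^{G_x}=0$. The sum of $\dim V_x^{I_p}$ over the poles is $\dim V^\sigma=1$. So (\ref{eq-CW}) gives (\ref{eq-euler}), and (i)--(iii) follow from $\delta\geq0$. The last assertion holds because the $\sigma$-invariant functionals on $V$ form a line.
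\end{proof}

\subsection{Tensor products}
Let $K$ be a normal subgroup of $G$. By Clifford's theorem the isotypic components of $V|_K$ form a decomposition. Each of them is the tensor product of an irreducible $K$-module and a multiplicity space, and its stabilizer acts by operators of the form $A\otimes B$. The next lemma therefore bounds multiplicities. Its proof starts from an inequality of the kind used in \cite{Sco77}.

\begin{lemma}\label{lem-tensor}
In Lemma \ref{lem-euler}, suppose that $V_x=W_1\otimes W_2$, with $p=\dim W_1\geq2$ and $q=\dim W_2\geq2$, and that $G_x$ acts by operators of the form $A\otimes B$. Then $\kappa=1$. If $p\geq6$, then $q=2$.
\end{lemma}
\begin{proof}
The fixed space of an operator $A\otimes B\neq1$ of finite order has codimension at least $2$. So $\delta\neq1$, and Lemma \ref{lem-euler} gives $\mathsf g=0$, $\kappa=1$ and $\delta=pq+1$. The image of $G_x$ is thus generated by its nontrivial local monodromies $A_i\otimes B_i$ on an affine line. The $A_i$ and $B_i$ are diagonalizable. Let $a_{i,\lambda}$ be the multiplicity of $\lambda$ as an eigenvalue of $A_i$, and $b_{i,\lambda}$ that of $\lambda^{-1}$ for $B_i$. Put $\mu_i=\max_\lambda a_{i,\lambda}$, $\nu_i=\max_\lambda b_{i,\lambda}$, and
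\[
\epsilon_i=\sum_\lambda b_{i,\lambda}(\mu_i-a_{i,\lambda}),\qquad
\epsilon'_i=\sum_\lambda a_{i,\lambda}(\nu_i-b_{i,\lambda}).
\]
The fixed space of $A_i\otimes B_i$ has codimension $q(p-\mu_i)+\epsilon_i=p(q-\nu_i)+\epsilon_i'$. By irreducibility the $A_i$ have no common eigenvector, so $\sum(p-\mu_i)\geq p$. The same argument applies to the $B_i$. Since $\delta=pq+1$, we obtain
\begin{equation}\label{eq-tensor}
\sum_i(p-\mu_i)=p,\qquad\sum_i(q-\nu_i)=q,\qquad\sum_i\epsilon_i=\sum_i\epsilon'_i=1.
\end{equation}
No $B_i$ is scalar, for then $\epsilon_i'$ would be the whole codimension, which is at least $2$. So $B_i$ has at least two distinct eigenvalues, and $\epsilon_i\leq1$ gives $p\geq2\mu_i-1$. By symmetry,
\begin{equation}\label{eq-tensor2}
p-\mu_i\geq\frac{p-1}2,\qquad q-\nu_i\geq\frac{q-1}2\qquad\mbox{for all }i.
\end{equation}
Let $j$ be the index with $\epsilon_j=1$. Then $b_{j,\lambda}=1$ and $a_{j,\lambda}=\mu_j-1$ for some $\lambda$, hence $(\mu_j-1)(\nu_j-1)\leq\epsilon'_j\leq1$.

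Suppose $p\geq6$ and $q\geq3$. By (\ref{eq-tensor}) and (\ref{eq-tensor2}), $\mu_j=\sum_{i\neq j}(p-\mu_i)\geq3$. So $1=\nu_j=\sum_{i\neq j}(q-\nu_i)$. It follows that $q=3$, that there is just one index $i\neq j$, and that $\nu_i=2$. Take $\lambda$ with $b_{i,\lambda}=1$. As $\epsilon_i=0$ we have $a_{i,\lambda}=\mu_i$, so $\mu_i\leq\epsilon'_i\leq1$. But $\mu_i=p-\mu_j\geq(p-1)/2>1$, a contradiction.
\end{proof}

\subsection{Restriction to the kernel of a block system}
Let $\Delta$ be a block. Join two translates of $\Delta$ if their spans have a common irreducible $K_\Delta$-constituent, up to isomorphism. Let $\hat\Delta$ be the union of the translates in the connected component of $\Delta$. It is again a block.

\begin{lemma}\label{lem-kernel}
\begin{enumerate}
\item[(i)] The $K_\Delta$-module $\langle\Delta\rangle$ is a sum of at most three pairwise non-isomorphic irreducible modules of equal dimension.
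\item[(ii)] The $K_\Delta$-module $\langle\hat\Delta\rangle$ has at most nine non-isomorphic constituents.
\item[(iii)] $V$ is the direct sum of the spans of the translates of $\hat\Delta$, and it is multiplicity free as a $K_{\hat\Delta}$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K=K_\Delta$, and let $d$ be the number of translates of $\Delta$. Then $\sigma^d\in K$.

(i) Apply Lemma \ref{lem-euler} to $f_\Delta$ and the isotypic decomposition of $\langle\Delta\rangle$. Since $\sigma^d$ preserves each component, there are $\kappa\leq3$ of them. The $\sigma^d$-fixed space of $\langle\Delta\rangle$ is a line. So exactly one constituent has a nonzero $\sigma^d$-fixed vector, and it has multiplicity one. By Clifford's theorem the others have the same multiplicity and dimension.

(ii) Let $X$ be the set of isomorphism classes of constituents of $V|_K$. For $j\in\ZZ/d$ let $X_j\subset X$ consist of those in $\langle\sigma^j\Delta\rangle$. As $G$ is transitive on $X$, each class lies in $X_j$ for the same number $k$ of indices $j$. Put $e=d/k$. A $\sigma$-orbit meeting $X_0$ in $i$ elements has length $ie$. By the proof of (i), the classes with a nonzero $\sigma^d$-fixed vector form an orbit with $i=1$.

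If all orbits have $i=1$, any two of the $X_j$ are equal or disjoint, and we are done. Otherwise we can write
\[
X=\ZZ/e\sqcup\ZZ/2e,\qquad X_j=\{j\}\sqcup\{j,j+l\},\qquad 0\neq l\in\ZZ/2e.
\]
If $l=e$, the $X_j$ are again equal or disjoint. If not, the $2e$ distinct sets $X_j$ are the vertices of a cubic graph with edge set $X$, namely the Cayley graph of $\ZZ/2e$ with steps $\pm l$ and $e$. The group $G$ is transitive on its edges. The edge $\{0,e\}$ lies on the two $4$-cycles $(0,\pm l,e\pm l,e)$. So the edge $\{0,l\}$ lies on a $4$-cycle other than $(0,l,e+l,e)$, which forces $4l=0$ or $3l=e$. In both cases a connected component has at most six vertices and nine edges.

(iii) The spans of different translates of $\hat\Delta$ have no common $K$-constituent, so their sum is direct. Since $K\subset K_{\hat\Delta}$, they have no common $K_{\hat\Delta}$-constituent either. Each of them is multiplicity free by (i).
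\end{proof}

\subsection{Two-valued functionals}
Let $\St_r$ be the standard representation of $S_r$. It is spanned by $\be_1,\dots,\be_r$, subject to $\sum\be_i=0$. We will combine (\ref{eq-twovalues}) with the following lemma. Its second part is the well-known description of Boolean functions of degree one on a slice (see e.g.\ \cite{Fil16}).

\begin{lemma}\label{lem-boolean}
Let $T=S_r$ with $r\geq2$, or $T=A_r$ with $r\geq5$, and let $T^j$ act factorwise on $\St_r^{\oplus j}$. Let $w$ be a vector and $\ell$ a functional such that $\ell(w)\neq0$ and $\ell$ takes at most two values on $T^jw$.
\begin{enumerate}
\item[(i)] There is exactly one summand on which both $\ell$ and the component of $w$ are nonzero.
\item[(ii)] Suppose that on this summand $\ell$ takes one value on $a\geq1$ of the $\be_i$, and another on the remaining $b\geq1$. Then the component of $w$ is a multiple of a sum of $k$ distinct $\be_i$, with $1\leq k\leq r/2$. If $a,b\geq2$, then $k=1$.
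\end{enumerate}
\end{lemma}
\begin{proof}
(i) In such a summand the $T$-orbit of the component spans and has sum zero, so $\ell$ is not constant on it. Two such summands would give at least three values.

(ii) Let the component be $\sum u_i\be_i$, and assume $a\leq b$. The sums $\sum_{i\in I}u_i$ with $|I|=a$ take at most two values. If three of the $u_i$ were distinct, adding each of them to $a-1$ fixed others would give three sums. So the $u_i$ take exactly two values. If both occurred at least twice and $a\geq2$, adding pairs chosen from four such $u_i$ to $a-2$ fixed others would again give three sums.
\end{proof}

\section{Decompositions with two poles}\label{sec-split}
In this section we fix a decomposition $V=\bigoplus_{x\in X}V_x$ with $\kappa=2$. Let $X^+$ be the $\sigma$-orbit on which $\rho$ is nonzero, and $X^-$ the other one. By Lemma \ref{lem-euler} we can choose a coordinate $y$ on $C_X\cong\mathbb{P}^1$ such that $X^+$ and $X^-$ correspond to $y=\infty$ and $y=0$. There is exactly one $y_0\in\CC^\times$ whose inertia acts nontrivially on $V_x$, and it fixes a hyperplane. We fix $x\in X^+$, put $H=G_x$ and $V^+=V_x$, and regard $y\in\KK$ as a generator of the fixed field of $H$.

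\begin{definition}
Let $\iota$ be a $G$-equivariant involution of $X$ exchanging $X^+$ and $X^-$. We say that $f$ is \emph{split along $\iota$} if every element of $\Omega$ lies in $V_{x'}\oplus V_{\iota x'}$ for some $x'\in X$.
\end{definition}

Suppose that $f$ is split along $\iota$. The involution acts on $C_X$ by $y\mapsto\alpha/y$ for some $\alpha\in\CC^\times$. Put $V^-=V_{\iota x}$ and $\Delta=\Omega\cap(V^+\oplus V^-)$. This set spans $V^+\oplus V^-$ and has sum zero, so it is a block with at least three elements. We take $s=y+\alpha/y$ in Lemma \ref{lem-rightfactor}, and put $\sigma_1=\sigma^{|X|/2}\in H$.

The subgroup $H$ has index two in $G_\Delta$, and it is transitive on $\Delta$. Indeed, otherwise its two orbits would be blocks fixed by $\sigma_1$, contrary to Lemma \ref{lem-rightfactor}. So the projections $\Delta^\pm\subset V^\pm$ of $\Delta$ are $H$-orbits, and they are exchanged by $G_\Delta\setminus H$. For $v=v^++v^-\in\Delta$ we have $\rho(v)=\rho(v^+)$, so $\sigma_1$ has exactly two orbits on $\Delta^+$.

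Let $C^+$ be the covering of the $y$-line defined by the $H$-set $\Delta^+$. It has two points above $y=\infty$, and its points above $y=0$ correspond to the $\sigma_1$-orbits on $\Delta^-$. We call $f$ \emph{standard} if $C^+$ has genus zero and only one point above $y=0$. In this case, in a suitable coordinate $\xi$, the covering is
\begin{equation}\label{eq-standard}
y=c\,F(\xi)^e,
\end{equation}
where $c\in\CC^\times$, $e\geq1$, and $F$ is as in (\ref{eq-h}) for some coprime $a,b$.

\begin{lemma}\label{lem-standard}
If $f$ is standard, then $f_\Delta\sim c\,h_{e,\beta}$ for some $\beta$ with $\alpha=c^2\beta^{re}$.
\end{lemma}
\begin{proof}
Take $v=v^++v^-\in\Delta$, and write the function field $\CC(y,v^+)$ of $C^+$ as $\CC(\xi_1)$, with $y=cF(\xi_1)^e$. The form $v^+\mathrm{d}t$ has at most simple poles, all above $t=\infty$. It has no residue at $\xi_1=-1$, because $\rho$ vanishes on $V^-$. Hence
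\begin{equation}\label{eq-vplus}
v^+=\lambda\dot\xi_1,\qquad\lambda\in\CC^\times.
\end{equation}
Choose $\gamma\in G_\Delta\setminus H$ with $\gamma v^+=v^-$, and put $\xi_2=\gamma\xi_1$. Then $v^-=\lambda\dot\xi_2$ and $cF(\xi_2)^e=\alpha/y$. So $F(\xi_1)F(\xi_2)$ is constant. Choose $\zeta\in\KK$ with $\zeta^r=\xi_1\xi_2$, and put $\beta=(1+\xi_1)(1+\xi_2)\zeta^{-a}$. Then $\beta^r=F(\xi_1)F(\xi_2)$, so $\beta\in\CC^\times$ and $\alpha=c^2\beta^{re}$. By (\ref{eq-symmetric}) we have $s=c\,h_{e,\beta}(\zeta)$. Since $v=r\lambda\dot\zeta$, we conclude by Lemma \ref{lem-reduced}(ii), applied over $\CC(s)$.
\end{proof}

\begin{lemma}\label{lem-independent}
\begin{enumerate}
\item[(i)] If an element of $H$ acts trivially on $V^-$ and nontrivially on $V^+$, then $\sigma_1$ is transitive on $\Delta^-$.
\item[(ii)] If $y_0^2\neq\alpha$, then $f$ is standard.
\end{enumerate}
\end{lemma}
\begin{proof}
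We replace $G_\Delta$ and $H$ by their images in $\mathrm{GL}(V^+\oplus V^-)$. Let $A^\pm$ be the subgroup acting trivially on $V^\mp$. Then $A^+\times A^-$ is normal in $G_\Delta$.

(i) This normal subgroup is nontrivial, so its orbits $A^+v^+\times A^-v^-$ on $\Delta$ are blocks. By Lemma \ref{lem-rightfactor}, $\sigma_1$ permutes them transitively, and the stabilizer of one of them in the group generated by $\sigma_1$ is transitive on each level set of $\rho$ in it. Such a level set projects onto $A^-v^-$. Hence $\sigma_1$ is transitive on $\Delta^-$.

(ii) The $H$-module $V^-$ is the pullback of $V^+$ by $\iota$, so in $\CC^\times$ it is ramified only at $\alpha/y_0\neq y_0$. Thus the inertia at $y_0$ lies in $A^+$, and (i) applies. It remains to show that $\eta(W)=0$ for every irreducible $H$-module $W\subset\CC^{\Delta^+}$.

Those $W$ on which $A^+$ acts trivially make up $\CC^{\Delta^+/A^+}$. The corresponding covering is unramified over $\CC^\times$, so it has genus zero. If $A^+$ acts nontrivially on $W$, then $W$ is not isomorphic to its conjugate under $G_\Delta\setminus H$, because $A^-$ acts trivially on $W$. So $\operatorname{Ind}_H^{G_\Delta}W$ is irreducible. It occurs in $\CC^\Delta$ by Frobenius reciprocity, and therefore $\eta(W)=0$.
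\end{proof}

\begin{lemma}\label{lem-partner}
Suppose that $f$ is standard. Let $g$ be reduced with $\pi_g=\pi_f$, and split along an involution $\iota'$. Then $g$ is standard, with the same covering (\ref{eq-standard}).
\end{lemma}
\begin{proof}
Denote the sets attached to $g$ by $\Delta'^{\pm}$. By (\ref{eq-vplus}), $\Delta^+$ consists of the vectors $\lambda\dot\xi$, where $\xi$ runs over the roots of (\ref{eq-standard}). These roots fall into $e$ classes of size $r$, according to the value of $F(\xi)$. Outside its zero and poles, $F$ has a single critical point $\xi=a/b$, which is simple. So $H$ contains a transposition inside one class.

The monodromy group of $F$ is generated by an $r$-cycle and a transposition whose product has cycles of the coprime lengths $a,b$. It is therefore $S_r$. Hence the image of $H$ contains $S_r^e$, and $V^+=\St_r^{\oplus e}$. On each class $\rho$ takes two values, $a$ and $b$ times respectively.

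By (\ref{eq-twovalues}) for $g$ and Lemma \ref{lem-boolean}, an element of $\Delta'^+$ is a multiple of a sum of $k\leq r/2$ vectors $\dot\xi$ from one class. So $|\Delta'^\pm|=e\binom rk$. If $k=1$, then $\Delta'^+\cong\Delta^+$ as $H$-sets, as required.

Suppose $k\geq2$. Then $\min(a,b)=1$, and $\sigma_1$ has order $e(r-1)$ on $V^+$. It has two orbits on $\Delta'^+$, so $\binom rk\leq2(r-1)$, which gives $r=4$ and $k=2$. The action of $\sigma_1$ on $V_{\iota'x}$ is conjugate to the monodromy of $V^+$ at $y=0$, so it has order $4e$. Thus $\sigma_1^{4e}$ is trivial on $V_{\iota'x}$ and has order $3$ on $V^+$. By Lemma \ref{lem-independent}(i), $\sigma_1$ is transitive on $\Delta'^-$. This is impossible, since $|\Delta'^-|=6e>4e$.
\end{proof}

\begin{proposition}\label{prop-split}
Let $f,g$ be reduced with $\pi_f=\pi_g$, and split along $\iota$ and $\iota'$ respectively. If $\iota\neq\iota'$, or if $f$ is standard, then $(f,g)$ is a binomial pair.
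\end{proposition}
\begin{proof}
Let $\iota'$ act by $y\mapsto\alpha'/y$. If $\iota\neq\iota'$, then one of $\alpha,\alpha'$ differs from $y_0^2$. By Lemma \ref{lem-independent}(ii) and symmetry, we may thus assume in all cases that $f$ is standard. Rescale $y$ so that $c=1$. By Lemmas \ref{lem-standard} and \ref{lem-partner}, after replacing $f$ and $g$ by equivalent ones, there are roots of $f(z)=t$ and $g(w)=t$ with
\[
y+\alpha/y=h_{e,\beta}(z),\qquad y+\alpha'/y=h_{e,\beta'}(w),\qquad \alpha=\beta^{re},\quad\alpha'=\beta'^{\,re}.
\]
Now $t$ is a Laurent polynomial in $y$, invariant under both involutions. So $\alpha/\alpha'$ is a root of unity, say of order $l$, and $t=P(y^l+\alpha^ly^{-l})$ for a polynomial $P$. Hence $f=P\circ h_{el,\beta}$ and $g=P\circ h_{el,\beta'}$, with $\beta^{rel}=\beta'^{\,rel}$.
\end{proof}

\section{Right factors of large degree}\label{sec-large}
We use the following consequence of M\"uller's lists of monodromy groups.

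\begin{theorem}[\cite{Mul95}, \cite{Mul13}]\label{thm-mueller}
There is an absolute constant $N_0$, which we take to be at least $40$, such that:
\begin{enumerate}
\item[(i)] An indecomposable polynomial of degree $d>N_0$ has monodromy group $A_d$ or $S_d$, or else $d$ is prime and the group is cyclic or dihedral.
\item[(ii)] An indecomposable proper Laurent polynomial of degree $N>N_0$ has monodromy group $A_N$ or $S_N$, or else $N=r^2$ and the group is $(S_r\times S_r)\rtimes \ZZ/2$ in its product action.
\end{enumerate}
\end{theorem}

In this section $\Delta\subset\Omega$ is a minimal block of size $N>N_0$, $B$ is the set of its translates, and $d=|B|$. The element $\sigma^d\in K_\Delta$ acts nontrivially on each translate. So the image of $K_\Delta$ on each translate contains the socle $A_N$ or $A_r\times A_r$ of the monodromy group of $f_\Delta$.

Let $M$ be the last term of the derived series of $K_\Delta$. It is a subdirect product of these socles, hence a direct product $M=\prod_{x\in X}T_x$ of alternating groups. Each simple factor of each socle is the image of exactly one $T_x$.

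\subsection{The natural action}
\begin{proposition}\label{prop-natural}
Suppose that the socle is $A_N$. If $g$ is reduced and $\pi_g=\pi_f$, then $g\sim f$.
\end{proposition}
\begin{proof}
The span of a translate of $\Delta$ is the module $\St_N$ of the factor $T_x$ acting on it. So the isotypic decomposition of $V|_M$ is $\bigoplus_{x\in X}V_x$, and $\Omega\subset\bigcup V_x$. Suppose $\Delta\subset V_x$. We claim that $V_x=\langle\Delta\rangle$, and that $\Omega\cap V_x=\Delta$ unless $f_\Delta$ has type $(N/2,N/2)$.

To prove the claim we replace $f$ by the right factor attached to $\Omega\cap V_x$. Then $M=T\cong A_N$, and we may assume $d>1$. Let $Y$ be the $G$-set of the $N$ point stabilizers in $T$. Then $\Omega\cong B\times Y$. By Lemma \ref{lem-rightfactor}, $\sigma$ is transitive on both $B$ and $Y$. It has two orbits on $\Omega$, so $\gcd(d,N)=2$ and the two orbits have equal length. This gives the assertion on the type.

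Next, $V\cong\St_N\otimes U$ for an irreducible $U\subset\CC^B$. The characterization of $V$ in Proposition \ref{prop-irreducible} shows that $V$ is self-dual, and hence so is $U=\operatorname{Hom}_T(\St_N,V)$. The eigenvalues of $\sigma$ on $U$ are distinct $d$-th roots of unity, and those on $\St_N$ are the nontrivial $N$-th roots of unity. Since $V^\sigma\neq0$, the eigenvalue $-1$ occurs on $U$. So $U$ is nontrivial, and the eigenvalue $1$ does not occur on it. The other eigenvalues come in inverse pairs, so $\dim U$ is odd. Lemma \ref{lem-tensor}, applied to the decomposition with one summand, gives $\dim U=1$. The claim is proved.

We return to the original $f$. The functional $\rho$ is nonzero on every $V_x$. By Lemma \ref{lem-boolean}, every element of $\Omega_g$ is a multiple of a sum of $k\leq N/2$ elements of one translate of $\Delta$. Suppose $k\geq2$. Then $f_\Delta$ has a simple pole, so $\Omega\cap V_x=\Delta$ and $|X|=d$ by the claim, and $\sigma^d$ has order $N-1$ on $V_x$. But $\sigma^d$ has only two orbits on the block $\Omega_g\cap V_x$, which has at least $\binom N2>2(N-1)$ elements. So $k=1$, and Lemma \ref{lem-reduced}(ii) applies.
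\end{proof}

\subsection{The product action}
\begin{proposition}\label{prop-product}
Suppose that the socle is $A_r\times A_r$. If $g$ is reduced and $\pi_g=\pi_f$, then $(f,g)$ is a binomial pair.
\end{proposition}
\begin{proof}
Identify $\Delta$ with $\{1,\dots,r\}^2$, and recall that $\sigma^d$ has two orbits on it. If $\sigma^d$ exchanged the factors, we could write it as $(i,j)\mapsto(j,\theta i)$. This map has at least three orbits, unless $\theta$ is an $r$-cycle, and in that case its order $2r$ is less than $r^2/2$. So $\sigma^d=(\theta,\theta')$. Counting orbits shows that one of these, say $\theta$, has two cycles, and that $\theta'$ is an $r$-cycle. By Proposition \ref{prop-irreducible},
\[
\langle\Delta\rangle=\St_r\oplus\St_r,\qquad\Delta=\{(\be_i,\be_j)\}.
\]

Hence the isotypic decomposition of $V|_M$ is again $\bigoplus_{x\in X}V_x$. The element $\sigma^d$ acts on each $T_x$ as conjugation by a permutation with two cycles or by an $r$-cycle. This divides $X$ into two $\sigma$-stable sets, and each contains exactly one of the two factors acting on any translate of $\Delta$. So $\kappa=2$, and $V_x\cong\St_r$ by Lemma \ref{lem-tensor}.

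Let $\Gamma$ be the $G$-set of pairs consisting of a translate of $\Delta$ and a factor $T_x$ acting nontrivially on it. Then $C_\Gamma$ is the curve attached to the above decomposition of $\langle\Delta\rangle$. Both $C_\Gamma$ and $C_X$ are rational with two poles, so $C_\Gamma\to C_X$ has the form $y\mapsto y^k$. The module $V_x$ is ramified at all $k$ preimages of $y_0$. By Lemma \ref{lem-euler}(ii) for $f_\Delta$, we get $k=1$. So each $T_x$ acts on only one translate, and $f$ is split along the involution exchanging the two factors of each translate.

The covering $C^+$ has degree $r$. Its branch cycles are a permutation with two cycles, an $r$-cycle at $y=0$, and a permutation fixing a hyperplane of $\St_r$, that is, a transposition. By the Riemann-Hurwitz formula $f$ is standard.

For $w\in\Omega_g$, call the set of $x\in X$ at which $w$ has a nonzero component its support. By Lemma \ref{lem-boolean}(i), each support meets $X^+$ exactly once. Every $x\in X$ lies in the support of equally many $w$, and $|X^+|=|X^-|=d$, so each support has two elements. The elements of $\Omega_g$ with a given support form a block. So $\sigma$ is transitive on the supports, and there are at most $d$ of them, since $\sigma^d$ acts trivially on $X$. They cover $X$, hence they are disjoint. Thus $g$ is split, and Proposition \ref{prop-split} applies.
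\end{proof}

\section{Right factors of small degree}\label{sec-small}
We call a reduced $f$ \emph{small} if all its minimal blocks have size at most $N_0$. The degree of a small $f$ can be arbitrarily large. In this section \emph{bounded} means bounded by an absolute constant.

\subsection{A multiplicity free kernel}
\begin{lemma}\label{lem-step}
Let $f$ be small. Let $\Delta\subsetneq\Delta_1\subset\hat\Delta$ be blocks, with no block strictly between $\Delta$ and $\Delta_1$. Then $|\Delta_1|$ is bounded in terms of $c=|\Delta|$.
\end{lemma}
\begin{proof}
We have $f_{\Delta_1}=P_1\circ f_\Delta$, where $P_1$ is an indecomposable polynomial of degree $d=|\Delta_1|/c$. Suppose that $d$ is large compared with $c$ and $N_0$. By Theorem \ref{thm-mueller}(i), the socle $T$ of the monodromy group of $P_1$ is $A_d$, or is cyclic of prime order $d$.

Put $K=K_\Delta$. The group $K_{\Delta_1}/K$ embeds in a product of copies of this monodromy group, one for each translate of $\Delta_1$. Its projection to each copy is normal and contains a $d$-cycle, induced by a power of $\sigma$, so it contains $T$. Let $M/K$ be the intersection of $K_{\Delta_1}/K$ with the product of the copies of $T$. It contains the commutator subgroup if $T=A_d$, and the Sylow $d$-subgroup otherwise. So it surjects onto each copy of $T$, and it is a direct power of $T$.

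Denote by a bar the image in the monodromy group of $f_{\Delta_1}$, which acts faithfully on $\langle\Delta_1\rangle$. By Lemma \ref{lem-kernel}(ii), $|\bar K|\leq(c!)^9$. Let $Z$ be the centralizer of $\bar K$ in $\bar M$. The group $\bar M/Z\bar K$ is a direct power of $T$ of order at most $|\operatorname{Aut}\bar K|$, so it is trivial. Thus $Z$ is a central extension of $\bar M/\bar K\cong T^j$. Let $E$ be the commutator subgroup of $Z$ if $T=A_d$, and its unique Sylow $d$-subgroup otherwise. Then $E$ is normal in the monodromy group of $f_{\Delta_1}$, and it acts as $T$ on the $d$ translates of $\Delta$ in $\Delta_1$.

The stabilizer of $\Delta$ in $E$ acts trivially on $\Delta$. In the cyclic case this is because it is a $d$-group and $d>c$. In the alternating case, Schur's theorem on the covering groups of $A_d$ shows that $E$ is a quotient of $(2.A_d)^j$, and that the stabilizer is a quotient of the perfect group $2.A_{d-1}\times(2.A_d)^{j-1}$. The latter has no nontrivial quotient of order at most $c!$.

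Hence the orbits of $E$ on $\Delta_1$ have size $d$, and $E$ acts primitively on each. They are minimal blocks of $\Omega$ of size $d>N_0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop-free}
If $f$ is small, there is a block $\Delta$ of bounded size such that $V$ is the direct sum of the spans of its translates, and is multiplicity free as a $K_\Delta$-module.
\end{proposition}
\begin{proof}
Start with a minimal block $\Delta$. As long as $\hat\Delta\neq\Delta$ and $\dim\langle\Delta\rangle\leq15$, replace $\Delta$ by a block $\Delta_1$ as in Lemma \ref{lem-step}. Before each step $|\Delta|\leq2^{15}$, by Lemma \ref{lem-reduced}(i). So the process ends with a block $\Delta$ of bounded size.

By Lemma \ref{lem-kernel}(iii) it suffices to bound $|\hat\Delta|$. If $\hat\Delta\neq\Delta$, then $\dim\langle\Delta\rangle\geq16$, and the constituents of $V|_{K_\Delta}$ have dimension at least $6$. By Lemma \ref{lem-tensor} their multiplicity is at most $2$. So $\dim\langle\hat\Delta\rangle\leq18|\Delta|$ by Lemma \ref{lem-kernel}(ii), and Lemma \ref{lem-reduced}(i) bounds $|\hat\Delta|$.
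\end{proof}

\subsection{Comparison of two kernels}
\begin{lemma}\label{lem-orbits}
Let $L$ be a normal subgroup of a finite group $G$, whose orbits on some faithful transitive $G$-set have size $c$. Let $B$ be a $G$-set on which a cyclic subgroup of $G$ is transitive. Then the size of the $L$-orbits on $B$ is bounded in terms of $c$.
\end{lemma}
\begin{proof}
In the image of $L$ on one orbit of size $c$, choose a series of characteristic subgroups with characteristically simple quotients. Transport it to the other orbits by $G$, and let $L_i$ consist of the elements of $L$ that lie in the $i$-th term on every orbit. This is a series of normal subgroups of $G$, of length at most $\log_2 c!$. Each $L_i/L_{i+1}$ embeds in a product of characteristically simple groups, with normal image in each. So it is a direct power of a simple group $S$ of order at most $c!$.

Passing successively to sets of orbits on $B$, and then restricting to one orbit, we are reduced to the following statement. If a transitive permutation group $S^j$ of degree $d$ is normalized by a $d$-cycle $\theta$, then $j$ is bounded in terms of $|S|$.

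If $S=\ZZ/p$, then $d=p^j$, and $\theta\in\mathrm{AGL}_j(\mathbb{F}_p)\subset\mathrm{GL}_{j+1}(\mathbb{F}_p)$ is unipotent with $(\theta-1)^{p^{j-1}}\neq0$. So $p^{j-1}\leq j$, and $j\leq2$.

Let $S$ be nonabelian. A permutation of the $j$ factors has order at most $3^{j/3}$. The centralizer of the transitive group $S^j$ is isomorphic to a subquotient of $S^j$, so its exponent divides $|S|$. Hence $d\leq3^{j/3}|\operatorname{Aut}S|\,|S|$, and it suffices to show $d\geq2^j$. Let the first factor have orbits of length $n_1$, so that $4<n_1\leq|S|$. The kernel of the action on the set of these orbits is a product of $i\geq1$ factors, and it is faithful on each orbit. The centralizer of a transitive group is semiregular, so $|S|^{i-1}\leq n_1$. Thus $i\leq2$ and $n_1\geq2^i$. By induction $d/n_1\geq2^{j-i}$.
\end{proof}

\begin{theorem}[Goldschmidt \cite{Gol80}]\label{thm-goldschmidt}
If a finite group acts faithfully and edge-transitively on a connected bipartite cubic graph, preserving the two sides, then the order of an edge stabilizer divides $2^7$.
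\end{theorem}

\begin{proposition}\label{prop-small}
Let $f,g$ be small with $\pi_f=\pi_g$. Suppose that no decomposition of $V$ with more than one summand has $\Omega_f\cup\Omega_g$ contained in the union of its summands. Then $(f,g)$ is a binomial pair, or $\deg f$ and $\deg g$ are bounded.
\end{proposition}
\begin{proof}
Apply Proposition \ref{prop-free} to $f$ and $g$. Let $B,B'$ be the resulting block systems and $K,K'$ their kernels, and put $L=KK'$. By Lemma \ref{lem-orbits}, the orbits of $L$ on $B$ and $B'$ have bounded size. Since $V|_K$ is multiplicity free, so is $V|_L$. Let $V=\bigoplus_{x\in X}V_x$ be its decomposition into irreducible $L$-modules.

The blocks in one $L$-orbit on $B$ span an $L$-submodule of bounded dimension. It is generated by the span of a single block, which is a sum of at most three irreducible $K$-modules. Each of these lies in one $V_x$, because $V|_K$ is multiplicity free. So the submodule is the sum of at most three $V_x$.

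In this way we obtain a $G$-invariant partition $\mathcal P$ of $X$ into parts of size $\nu\leq3$. The element $\sigma$ permutes the parts transitively, and each element of $\Omega_f$ lies in the sum of the $V_x$ over one part. Similarly $g$ gives a partition $\mathcal P'$ into parts of size $\nu'\leq3$. By hypothesis the only common coarsening of $\mathcal P$ and $\mathcal P'$ is $\{X\}$. As $\dim V_x$ is bounded, Lemma \ref{lem-reduced}(i) shows that it suffices to bound $|X|$, unless $(f,g)$ is binomial.

If $\kappa=1$, the parts are cosets of subgroups of $\ZZ/|X|$, and $|X|\leq6$. If $\mathcal P=\mathcal P'$, then $|X|\leq3$. So let $\kappa\geq2$ and $\mathcal P\neq\mathcal P'$. Each part meets each $\sigma$-orbit in a number of points proportional to the length of the orbit. In particular $\nu,\nu'\in\{2,3\}$. The size of a nonempty intersection of a part of $\mathcal P$ with a part of $\mathcal P'$ divides both $\nu$ and $\nu'$, so it is $1$.

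Suppose $\kappa=2$. If the two orbits have equal length, then $\nu=\nu'=2$. So $f$ and $g$ are split along different involutions, and Proposition \ref{prop-split} applies. Otherwise $\nu=\nu'=3$, and the lengths are $d$ and $2d$, where $d=|X|/3$. For $x$ in the long orbit, both parts through $x$ contain $\sigma^dx\neq x$, which is impossible.

Finally suppose $\kappa=3$. Then $\nu=\nu'=3$, and all three orbits have length $|X|/3$. The set $X$ is the edge set of a connected bipartite cubic graph with vertex set $\mathcal P\sqcup\mathcal P'$. Let $\bar G$ be the image of $G$ in the symmetric group of $X$. By Theorem \ref{thm-goldschmidt}, the cyclic group generated by $\sigma$ has index at most $384$ in $\bar G$. Let $Z$ be the largest normal subgroup of $\bar G$ contained in it. The map $C_X\to C_{X/Z}$ has degree $|Z|$, and it is totally ramified at the three poles. Since $C_X$ has genus zero, the Riemann-Hurwitz formula gives $3(|Z|-1)\leq2|Z|-2$. So $Z$ is trivial, and $|X|\leq|\bar G|\leq384!$.
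\end{proof}

\section{Reconstruction from the period}\label{sec-main}
We now combine the results of the last two sections.

\begin{theorem}\label{thm-main}
There is an absolute constant $C$ such that two reduced Laurent polynomials $f,g$ have the same period if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $f\sim g$;
\item[(ii)] $(f,g)$ is a binomial pair;
\item[(iii)] $f=P\circ f_1$ and $g=P\circ g_1$, where $P$ is a polynomial and $f_1,g_1$ are reduced of degree at most $C$, with $\pi_{f_1}=\pi_{g_1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The period of $P\circ f_1$ is determined by $P$ and $\pi_{f_1}$. With Proposition \ref{prop-series}(ii), this shows that each condition is sufficient.

For the converse, let $C$ be the bound in Proposition \ref{prop-small}, and use induction on $\deg f$. If Corollary \ref{cor-common} applies with $|X|>1$, we conclude by induction, since (i)--(iii) are preserved by composition with a common polynomial. Suppose that it does not. If $f$ or $g$ is not small, then (i) or (ii) holds, by Theorem \ref{thm-mueller}(ii) and Propositions \ref{prop-natural} and \ref{prop-product}. If both are small, then (ii) or (iii) holds by Proposition \ref{prop-small}.
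\end{proof}

\begin{corollary}\label{cor-unique}
Let $f,g$ be reduced with $\pi_f=\pi_g$. Then $f\sim g$ in each of the following cases:
\begin{enumerate}
\item[(i)] $f$ is indecomposable of degree greater than $N_0$;
\item[(ii)] $f$ has type $(m,n)$ with $m,n\geq2$ coprime.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) By Propositions \ref{prop-natural} and \ref{prop-product} we may assume that $(f,g)$ is a binomial pair. Indecomposability forces $k=1$, and we apply Proposition \ref{prop-series}(i).

(ii) The degree of $P$ in Lemma \ref{lem-rightfactor} divides $m$ and $n$, so $G$ is primitive. A power of $\sigma$ is a nontrivial cycle moving fewer than half of the points. By Marggraf's theorem \cite[Theorem 13.5]{Wie64}, a primitive group with such an element contains the alternating group. So $V=\St_{m+n}$, and Lemmas \ref{lem-boolean}(ii) and \ref{lem-reduced}(ii) give $f\sim g$.
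\end{proof}

\end{document}
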